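\documentclass[12pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mP}{\mathbf{P}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ploc}{p_{\mathrm{loc}}}
\newcommand{\pglob}{p_{\mathrm{glob}}}

\title{The sharp threshold for the stability of $\alpha(G(n,r,s))$}
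\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
The vertices of $G(n,r,s)$ are the $r$-subsets of $[n]$, two of them being adjacent when they share exactly $s$ elements. For all fixed $s\ge1$ and $r\ge 2s+2$ we find the sharp threshold at which a random spanning subgraph of $G(n,r,s)$ has the same independence number as the whole graph. Koshelev and Raigorodskii found the order of this threshold for $r>2s+2$ and suggested an exact value. We show that their value is correct for $r\ge r_0(s)$, where $r_0(s)\sim s^2/(2\ln s)$, and is too small for $r<r_0(s)$. For $r>r_0(s)$ we also prove a hitting time theorem.\\
{\bf Keywords:} generalized Johnson graphs, random subgraphs, independence number, sharp threshold, hitting time.
\end{abstract}

\section{Introduction}

The generalized Johnson graph $G(n,r,s)$ has the $r$-element subsets of $[n]=\{1,\dots,n\}$ as its vertices, and $u,v$ are adjacent when $|u\cap v|=s$. Its independent sets are thus the families that avoid one intersection size. The simplest of them are the \emph{stars}: the star $\cS_S$ with center $S\subset[n]$, $|S|=s+1$, consists of all vertices containing $S$. For $s=0$ and $n\ge2r$ the Erd\H os--Ko--Rado theorem \cite{EKR} says that no independent set is larger than a star. Frankl and F\"uredi extended this to other values of $s$.

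\begin{theorem}[\cite{FF}]
If $r\ge 2s+2$ and $n$ is large enough in terms of $r$ and $s$, then $\alpha(G(n,r,s))=\binom{n-s-1}{r-s-1}$.
\end{theorem}

For $r\le 2s+1$ the independence number has order $n^s$, and the extremal problem is of a different nature. We ask how many edges can be deleted at random before the theorem above fails.

\begin{definition}
The random graph $G_p(n,r,s)$ is the spanning subgraph of $G(n,r,s)$ that retains each edge with probability $p$, independently of all other edges.
\end{definition}

An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The independence number is called \emph{stable} if w.h.p.\ $\alpha(G_p(n,r,s))=\alpha(G(n,r,s))$.

For $s=0$ the answer is known. After the papers \cite{BNR,BBN,DT,DK}, Balogh, Krueger and Luo \cite{BKL} found the sharp threshold for all $n\ge 2r+1$, and Yang \cite{Yang} completed the proof of their hitting time conjecture. In that case the last obstacle to stability is always a star to which one more vertex can be added. For the related graphs $G(n,r,<s)$ with growing parameters, and for some general graph sequences, thresholds were found up to a constant factor in \cite{PR1,PR2}.

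Now fix $s\ge1$ and $r\ge2s+2$. Pyaderkin \cite{Pyad19} showed that $\ln n/n^{r-2s-1}$ is the threshold for the independence number to keep its order of magnitude. Stability for $s=1$, $r\ge5$ and $p=1/2$ is due to Pyaderkin \cite{Pyad17} and Koshelev \cite{Kosh}. The strongest earlier result that we know of was obtained by Koshelev and Raigorodskii, who built on the supersaturation method of Kupavskii and Shubin \cite{KS}. Put
\[
N=\binom{n}{s+1}\binom{n-s-1}{r},\qquad D=\binom rs\binom{n-r-s-1}{r-2s-1}.
\]
Here $N$ counts the pairs formed by a star and a vertex disjoint from its center, and $D$ is the number of neighbors of such a vertex in the star.

\begin{theorem}[\cite{KR}]\label{th:KR}
Fix $s\ge1$, $r>2s+2$ and $\eps\in(0,1)$. If $p\le(1-\eps)\ln N/D$, then w.h.p.\ $\alpha(G_p(n,r,s))>\alpha(G(n,r,s))$. If $p=\omega(\ln N/D)$, then w.h.p.\ the two numbers are equal.
\end{theorem}

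Two questions are left open in \cite{KR}. The authors suggest that $\ln N/D$ is the sharp threshold, and they expect Theorem \ref{th:KR} to extend to $r=2s+2$. We settle both. It turns out that two different obstacles compete, and they give the probabilities
\[
\ploc=\frac{r+s+1}{\binom rs}\cdot\frac{\ln n}{\binom{n}{r-2s-1}}\sim\frac{\ln N}{D},
\qquad
\pglob=\frac{2}{\binom{r-s-1}{s}}\cdot\frac{\ln n}{\binom{n}{r-2s-1}}.
\]

\begin{theorem}\label{th:main}
Fix $s\ge1$, $r\ge2s+2$ and $\eps\in(0,1)$, and let $p_c=\max\{\ploc,\pglob\}$.
\begin{enumerate}
\item If $p\le(1-\eps)p_c$, then w.h.p.\ $\alpha(G_p(n,r,s))>\alpha(G(n,r,s))$. If $p\le(1-\eps)\pglob$, then w.h.p.\ even $\alpha(G_p(n,r,s))\ge(1+c)\alpha(G(n,r,s))$, where $c=c(r,s,\eps)>0$.
\item If $p\ge(1+\eps)p_c$, then w.h.p.\ $\alpha(G_p(n,r,s))=\alpha(G(n,r,s))$, and the stars are the only maximum independent sets of $G_p(n,r,s)$.
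\end{enumerate}
\end{theorem}

When the local obstacle prevails, we can be more precise.

\begin{theorem}\label{th:hit}
Fix $s\ge1$ and $r\ge2s+2$ with $\ploc>\pglob$. If $c\in\mathbb R$ is fixed and $p=(\ln N+c)/D$, then
\[
\mP\bigl(\alpha(G_p(n,r,s))=\alpha(G(n,r,s))\bigr)\to\exp(-e^{-c}).
\]
Moreover, let the edges of $G(n,r,s)$ be added one at a time in a uniformly random order. Then w.h.p.\ the independence number reaches $\alpha(G(n,r,s))$ at the first step at which every star is an inclusion-maximal independent set.
\end{theorem}

\begin{remark}
The ratio $\ploc/\pglob=(r+s+1)\binom{r-s-1}{s}\big/\bigl(2\binom rs\bigr)$ increases with $r$. Let $r_0(s)$ be the least $r\ge 2s+2$ for which it is at least $1$. By Theorem \ref{th:main}, the value suggested in \cite{KR} is the sharp threshold if and only if $r\ge r_0(s)$. We have $r_0(1)=4$, $r_0(2)=7$ and $r_0(3)=10$, so the first counterexample with $r>2s+2$ is $G(n,9,3)$. Since $\ln\bigl(\binom rs/\binom{r-s-1}{s}\bigr)\sim s^2/r$ when $s\to\infty$ and $r/s\to\infty$, we get $r_0(s)\sim s^2/(2\ln s)$. For $r=2s+2$ and $r=2s+3$ the true threshold exceeds $\ln N/D$ by a factor exponential in $s$.
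\end{remark}

\begin{remark}
The independent sets responsible for $\pglob$ are far from every star: they are drawn from $n^{1-o(1)}$ stars with pairwise disjoint centers. We do not determine the width of the critical window when $\pglob\ge\ploc$, and $r,s$ are fixed throughout.
\end{remark}

\section{Preliminaries}

From now on $s\ge1$ and $r\ge2s+2$ are fixed, $G=G(n,r,s)$ and $G_p=G_p(n,r,s)$. Put
\[
m=r-s-1\ge s+1,\qquad R=\binom rs,\qquad b=\binom ms,\qquad L=\binom n{m-s},\qquad \alpha=\binom{n-s-1}{m}.
\]
Then $L\ge n$, $D\sim RL$ and $\binom nsL\sim b\alpha$. We write $e(\cF)$ for the number of edges of $G$ (not of $G_p$) inside a family $\cF$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

A vertex $v\notin\cS_S$ with $|v\cap S|=j$ has $\binom{r-j}{s-j}\binom{n-r-s-1+j}{m-s+j}$ neighbors in $\cS_S$. This number is $D$ for $j=0$ and $\Omega(nL)$ for $1\le j\le s$.

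We use two classical results. The first is the Kruskal--Katona theorem in the form given by Lov\'asz. By $\partial^{(j)}\cT$ we denote the family of all $j$-subsets of members of $\cT$.

\begin{theorem}[\cite{Kruskal,Katona,Lovasz}]
If $\cT$ consists of $\binom xi$ sets of size $i$, where $x\ge i$ is real, then $|\partial^{(j)}\cT|\ge\binom xj$ for $1\le j\le i$.
\end{theorem}

Comparing geometric means, we see that every family $\cT$ of $i$-sets satisfies
\begin{equation}\label{eq:KK}
(i!\,|\cT|)^{1/i}\le\bigl(j!\,|\partial^{(j)}\cT|\bigr)^{1/j},\qquad 1\le j\le i.
\end{equation}
The second result is the bounded differences inequality.

\begin{theorem}[\cite{McD}]\label{th:McD}
Let $Y$ be a function of $M$ independent random variables that changes by at most $1$ when one of them is changed. Then $\mP(Y\ge\mE Y+t)\le\exp(-2t^2/M)$ for all $t\ge0$.
\end{theorem}

The rest of this section concerns finite objects that will describe how a family looks from one of its members. They take the place of the intersection structures of the delta-system method used in \cite{FF,KS,KR}.

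\begin{definition}
A \emph{system} on a finite set $V$ assigns a set $\Gamma(X)\subseteq V\setminus X$ to every $s$-subset $X$ of $V$. A set $W\subseteq V$ is \emph{closed} if $\Gamma(X)\subseteq W$ for all $s$-subsets $X$ of $W$. The smallest closed set containing $U$ is denoted by $\cl(U)$, and $U$ is \emph{generating} if $\cl(U)=V$. The least size of a generating set is denoted by $\rho$.
\end{definition}

In particular, an $s$-set $X$ is closed if and only if $\Gamma(X)=\varnothing$.

\begin{definition}
A system is \emph{proper} if the following hold for every $s$-set $X\subseteq V$.
\begin{enumerate}
\item[(A1)] The set $X\cup\Gamma(X)$ is closed.
\item[(A2)] If $x\in\Gamma(X)$ and $y\in X$, then $X-y+x$ is not closed.
\end{enumerate}
\end{definition}

\begin{definition}
Let $J,U\subseteq V$ be disjoint. We call $U$ \emph{irredundant over} $J$ if $u\notin\cl(J\cup U-u)$ for every $u\in U$. For $J=\varnothing$ we simply call $U$ \emph{irredundant}.
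\end{definition}

The case $q=1$ of the next lemma is a variant of a theorem of Frankl and Katona \cite{FK}, and the double counting below is modeled on the proof of that theorem. Frankl and F\"uredi \cite{FF} used a statement of this kind to find one closed $s$-set. We need to count them.

\begin{lemma}\label{lem:irr}
In a proper system, let $U$ be irredundant over $J$, where $|J|\le s$ and $|J\cup U|=s+q$ with $q\ge1$. Put $t=|\cl(J\cup U)|-|J\cup U|$. Then at most $\binom{t+q-1}{q}$ of the $s$-sets $X$ with $J\subseteq X\subseteq J\cup U$ are not closed.
\end{lemma}

\begin{proof}
We use induction on $t$. Let $Z=\cl(J\cup U)\setminus(J\cup U)$, and let $X$ range over the $s$-sets in the statement. Irredundance gives $\Gamma(X)\subseteq Z$, which settles the case $t=0$. For $z\in Z$ put
\[
U_z=\{u\in U: z\notin\cl(J\cup U-u)\},\qquad \nu(z)=s+1-|J|-|U_z|.
\]
If $z\in\Gamma(X)$, then $U_z\subseteq X$. We claim that in this case
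\begin{equation}\label{eq:nu}
1\le\nu(z)\le|\Gamma(X)|\le t.
\end{equation}
Let $J'=J\cup U_z+z$ and $U'=X\setminus J'$, so that $J'\cup U'=X+z$ and $|U'|=\nu(z)-1$. We may assume $U'\ne\varnothing$, since otherwise \eqref{eq:nu} is clear. For $u\in U'$ the set $X-u+z$ lies in $\cl(J\cup U-u)$, which does not contain $u$. Hence $U'$ is irredundant over $J'$. By (A1) we have $\cl(X+z)=X\cup\Gamma(X)$, so the pair $J',U'$ has parameters $q'=1$ and $t'=|\Gamma(X)|-1<t$. By (A2), none of the $|U'|$ sets $X-u+z$, $u\in U'$, is closed. The induction hypothesis gives $|U'|\le t'$, proving \eqref{eq:nu}.

Let each non-closed $X$ give weight $1/|\Gamma(X)|$ to every element of $\Gamma(X)$. Exactly $\binom{\nu(z)+q-1}{q}$ sets $X$ contain $U_z$. So, by \eqref{eq:nu}, an element $z$ that receives any weight receives at most
\[
\frac1{\nu(z)}\binom{\nu(z)+q-1}{q}\le\frac1t\binom{t+q-1}{q},
\]
because $\frac1\nu\binom{\nu+q-1}{q}=(\nu+1)\cdots(\nu+q-1)/q!$ is nondecreasing in $\nu$. It remains to sum over the $t$ elements of $Z$.
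\end{proof}

\begin{lemma}\label{lem:noclosed}
Consider a proper system with no closed $s$-set.
\begin{enumerate}
\item If $U$ is irredundant and $|U|\ge s+1$, then $|\cl(U)|\ge|U|+s+1$.
\item If $|V|=r$, $\rho=m$ and $T$ is the only generating $m$-set, then $\Gamma(X)\subseteq V\setminus T$ for every $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:irr} with $J=\varnothing$ gives $\binom{s+q}{q}\le\binom{t+q-1}{q}$, so $t\ge s+1$. This is the first part.

For the second part it suffices to show that $\cl(T-y)=V-y$ for every $y\in T$. As $\rho=m$, we have $y\notin\cl(T-y)$. Suppose that some $x\in V\setminus T$ is not in $\cl(T-y)$, and put $U=T-y+x$. If $U$ is irredundant, then it is generating by the first part. Otherwise some $u\in U$ lies in $\cl(U-u)$. Here $u\ne x$, so $u\in T$ and $T-u+x$ is generating. Both cases contradict the uniqueness of $T$.
\end{proof}

The next bound is the source of the constant in $\pglob$.

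\begin{lemma}\label{lem:count}
If a proper system on $r$ points has $\rho\ge m+h$, where $1\le h\le s+1$, then the number of its closed $s$-sets is at least
\[
a_h:=\sum_{i=0}^{h-1}\binom{s+1}{i}\binom{m}{s-i}.
\]
\end{lemma}

\begin{proof}
Let $J,U$ be disjoint sets whose union is generating, with $j=|J|\le h$ and $|U|=m+u$. Note that $u\ge h-j$. We show by induction on $|U|$ that at least
\[
f(j,u)=\sum_{i=0}^{h-j-1}\binom ui\binom m{s-j-i}
\]
closed $s$-sets $X$ satisfy $J\subseteq X\subseteq J\cup U$. The lemma is the case $J=\varnothing$, $U=V$. For $j=h$ there is nothing to prove, so let $j<h$.

If $U$ is irredundant over $J$, apply Lemma \ref{lem:irr} with $q=j+m+u-s$ and $t=s+1-j-u$. At most $\binom mq=\binom m{s-j-u}$ of the sets $X$ are not closed. By Vandermonde's identity the number of closed ones is at least
\[
\binom{m+u}{s-j}-\binom m{s-j-u}=\sum_{i=0}^{u-1}\binom ui\binom m{s-j-i}\ge f(j,u).
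\]
Otherwise $J\cup U-x$ is generating for some $x\in U$. The pairs $(J,U-x)$ and $(J+x,U-x)$ then provide $f(j,u-1)$ closed sets avoiding $x$ and $f(j+1,u-1)$ closed sets containing $x$. By Pascal's rule these two numbers add up to $f(j,u)$.
\end{proof}

\begin{definition}
The \emph{height} of a system on $r$ points is $0$ if $\rho\le m$, is $\rho-m$ if $m<\rho<r$, and is $2s+1$ if $\rho=r$.
\end{definition}

\begin{lemma}\label{lem:gain}
For every $\mu>\max\{2/b,(r+s)/R\}$ there is $\gamma>0$ with the following property. If a proper system on $r$ points has height $h>0$ and has $a$ closed $s$-sets, then $\mu(a-b/2)\ge h+\gamma$.
\end{lemma}

\begin{proof}
There are finitely many systems, so it suffices to prove $\mu(a-b/2)>h$.

The summands in $a_h$ form a positive log-concave, hence unimodal, sequence. Once the running mean $a_h/h$ of such a sequence starts to decrease, it keeps decreasing. Its minimum over $1\le h\le s+1$ is therefore attained at an endpoint. Since $a_1=b$ and $a_{s+1}=R$, we get $a_h\ge h\min\{b,R/(s+1)\}$. For $1\le h\le s$, Lemma \ref{lem:count} gives $a\ge a_h\ge b$, and so
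\[
\mu\Bigl(a-\frac b2\Bigr)\ge\frac{\mu a_h}2\ge h\min\Bigl\{\frac{\mu b}2,\frac{\mu R}{2s+2}\Bigr\}>h .
\]
If $h=2s+1$, then $a=R$ by Lemma \ref{lem:count}. As $b/R\le m/r$, we obtain
\[
\mu\Bigl(R-\frac b2\Bigr)>\frac{(r+s)(r+s+1)}{2r}=2s+1+\frac{(r-s)(r-s-1)}{2r}>h.\qedhere
\]
\end{proof}

\section{Proof}

The easy part is the first statement of Theorem \ref{th:main}. The hard part is the following theorem, from which the remaining statements are deduced at the end of the section.

\begin{theorem}\label{th:struct}
Fix $\mu>\max\{2/b,(r+s)/R\}$ and let $p=\mu\ln n/L$. Then w.h.p.\ every independent set of $G_p$ of size at least $\alpha$ has at most one vertex outside some star.
\end{theorem}

\subsection{Proof of the easy part}

\paragraph{The local obstacle.}
This is the obstacle considered in \cite{KR}. Let $p=(\ln N+c)/D$. Let $\xi$ count the pairs $(S,v)$ with $|S|=s+1$ and $v\cap S=\varnothing$ such that $\cS_S\cup\{v\}$ is independent in $G_p$. Since $p^2D\to0$, we have $\mE\xi=N(1-p)^D\to e^{-c}$.

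Each pair requires the absence of $D$ edges. Two pairs with different $v$ share at most one of these edges. Two pairs with the same $v$ and different $S$ share $O(n^{r-2s-2})=O(L/n)$ of them. So for fixed $j$, any $j$ distinct pairs require the absence of $jD-O(L/n)$ edges. As $pL/n\to0$, the $j$-th factorial moment of $\xi$ tends to $e^{-cj}$. Thus $\xi$ is asymptotically Poisson, and
\begin{equation}\label{eq:poisson}
\mP(\xi=0)\to\exp(-e^{-c}).
\end{equation}
Letting $c\to-\infty$ and using monotonicity in $p$, we see that for $p\le(1-\eps)\ploc$ w.h.p.\ some star is not maximal.

\paragraph{The global obstacle.}
By monotonicity we may take $p=\mu\ln n/L$ with $\mu=2(1-\eps)/b$. Fix $\theta\in(0,1)$ with $\mu b(1+\theta)<2$. Let $q=\lfloor n/\ln n\rfloor$, and choose pairwise disjoint $(s+1)$-sets $C_{i,j}\subset[n]$ for $i\in\{1,2\}$ and $j\in[q]$. Let $U_1$ be the rest of $[n]$, and let $U_2\subset U_1$ have size $\lfloor\theta n\rfloor$.

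A \emph{slot} is a pair $(i,T)$, where $T$ is an $m$-subset of $U_i$. It holds the $q$ vertices $C_{i,j}\cup T$, $j\in[q]$. There are $M=(1+\theta^m+o(1))\alpha$ slots. Call $(i,T)$ and $(i',T')$ adjacent if $|T\cap T'|=s$. Each slot is adjacent to at most $\Delta=(1+\theta)bL$ others. Vertices with the same center $C_{i,j}$ are not adjacent in $G$, so every edge of $G$ between the vertices held by the slots joins adjacent slots.

Add the missing edges between adjacent slots, and retain each of them independently with probability $p$ as well. This can only destroy independent sets. Let $Y$ be the largest size of an independent set with at most one vertex in each slot. We show that $Y=(1-o(1))M$ w.h.p., combining the second moment with concentration as Frieze \cite{Frieze} did for $G(n,p)$.

Let $\zeta$ count the independent sets with exactly one vertex in each slot. Two uniformly random choices of one vertex per slot agree on a set $I$ of slots that contains each slot independently with probability $1/q$. They share at most $\Delta|I|/2$ potential edges. Hence
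\[
\frac{\mE\zeta^2}{(\mE\zeta)^2}\le\mE(1-p)^{-\Delta|I|/2}\le\Bigl(1+\frac{(1-p)^{-\Delta/2}}q\Bigr)^M=e^{o(M)},
\]
because $(1-p)^{-\Delta/2}=n^{\mu b(1+\theta)/2+o(1)}=o(q)$. So $\mP(Y=M)=\mP(\zeta>0)\ge e^{-o(M)}$.

Order the slots and expose, for each slot, the edges going to earlier slots. Each of these $M$ groups of edges changes $Y$ by at most $1$, so Theorem \ref{th:McD} gives $M-\mE Y=o(M)$. Since $M-Y\ge0$, Markov's inequality shows that w.h.p.\ $\alpha(G_p)\ge Y\ge(1+\theta^m/2)\alpha$. \qed

\subsection{Proof of the hard part}

We prove Theorem \ref{th:struct}. Fix $\mu$ and $p$ as in its statement, and let $\gamma$ be given by Lemma \ref{lem:gain}. Below $\eps>0$ is a small constant and $n$ is large in terms of $\eps$. Constants in $O(\cdot)$ depend only on $r,s,\mu$, while those in $O_\eps(\cdot)$ may also depend on $\eps$.

The plan is to attach a proper system to almost every member of an independent set. Specifying a member of height $h$ costs a factor of about $n^h$ in a union bound, and its closed $s$-subsets force edges of $G$. Lemma \ref{lem:gain} says that the edges outweigh the cost. Members of height $0$ cost almost nothing and are treated by extremal arguments.

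\paragraph{Step 1: lists.}
Put $C_0=3r/\mu$. Let $K_0=\lceil\eps^{-2}\rceil$, $K_{i+1}=K_i^{3r}$ and $K^*=K_{\lceil1/\eps\rceil}$. Given a family $\cB$ of $k$ vertices, let $d(Y)$ be the number of its members that contain $Y$. For an $s$-set $X\subset[n]$ and a number $K$ define
\[
w(X)=\max\{d(X),L\},\qquad \Lambda(X)=\{x\notin X: d(X+x)\ge w(X)/K\}.
\]
We call $\Lambda(X)$ the \emph{list} of $X$. It has at most $rK$ elements. If it is nonempty, then $d(X)\ge w(X)/K\ge L/K$, so at most $RKk/L$ lists are nonempty. Each vertex $v$ carries the system $\Gamma_v(X)=\Lambda(X)\cap v$, $X\subset v$. We write $\rho(v)$, $h(v)$ and $a(v)$ for its least generating size, its height and its number of closed $s$-sets. For a family $\cC$ we put $h(\cC)=\sum_{v\in\cC}h(v)$ and $a(\cC)=\sum_{v\in\cC}a(v)$.

\begin{lemma}\label{lem:reg}
If $e(\cB)\le C_0kL$, then there are $K\in[K_0,K^*]$ and $\cB^*\subseteq\cB$ with $|\cB\setminus\cB^*|=O(\eps k)$ such that the following hold for every $v\in\cB^*$ and every $s$-set $X\subset v$.
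\begin{enumerate}
\item[(a)] If $x\in v\setminus(X\cup\Lambda(X))$, then $d(X+x)<w(X)/K^{3r}$.
\item[(b)] If $X$ is closed in $v$, then $w(X)\le2L/\eps$, and at most $\eps L$ members of $\cB$ contain $X$ and meet $v\setminus X$.
\item[(c)] The system $\Gamma_v$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $v\in\cB$ gives at most $rR$ ratios $d(X+x)/w(X)$ with $X+x\subseteq v$. The intervals $[K_{i+1}^{-1},K_i^{-1})$, $0\le i<\lceil1/\eps\rceil$, are disjoint. So for some $i$ only $O(\eps k)$ members have a ratio in the $i$-th interval. Discard them and take $K=K_i$. This gives (a).

Next discard the $O(\eps k)$ members with more than $L/\eps$ neighbors in $\cB$. Let $v$ be a remaining member and let $X$ be closed in $v$. By (a), at most $rw(X)/K^{3r}\le w(X)/2$ members contain $X$ and meet $v\setminus X$. All other members containing $X$ are neighbors of $v$. Hence $d(X)-w(X)/2\le L/\eps$, which gives $w(X)\le2L/\eps$. Now (b) follows, as $2r/(\eps K^{3r})\le\eps$.

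To check (A2), let $x\in\Gamma_v(X)$ and $y\in X$. If $X'=X-y+x$ were closed in $v$, then (a) and (b) would give $d(X+x)=d(X'+y)<2L/(\eps K^{3r})<L/K$, contrary to $x\in\Lambda(X)$.

Finally, for $X$ with $\Lambda(X)\ne\varnothing$ let $\Lambda_2(X)$ be the union of the lists of all $s$-subsets of $X\cup\Lambda(X)$. It has $O(K^{s+1})$ elements. Discard every member that contains a set $X+x$ with $x\in\Lambda_2(X)\setminus X$ and $d(X+x)<w(X)/K^{3r}$. Since $w(X)\le Kd(X)$ for these $X$, we lose at most $O(K^{s+2-3r})\sum_Xd(X)=O(\eps k)$ members. For a remaining $v$, property (a) now shows that $\Lambda_2(X)\cap v\subseteq X\cup\Lambda(X)$. This is (A1).
\end{proof}

Here is how closed sets force edges.

\begin{lemma}\label{lem:edges}
In the setting of Lemma \ref{lem:reg}, let $\cC\subseteq\cB^*$ and let $\cD$ be a family of vertices disjoint from $\cC$. Let numbers $g(X)\in[0,L]$ be given for all $s$-sets $X$. Suppose that whenever $X$ is closed in $v\in\cC$, at least $L-g(X)-\eps L$ members of $\cD$ meet $v$ exactly in $X$. Then for $0<\lambda\le1$
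\[
e(\cC\cup\cD)\ge L\Bigl(\lambda a(\cC)-\frac{\lambda^2}2\sum_Xg(X)-O(\eps k)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $c(X)$ be the number of $v\in\cC$ in which $X$ is closed, so that $\sum_Xc(X)=a(\cC)\le Rk$. By (b), each of these $v$ meets at least $c(X)-\eps L$ of the others exactly in $X$. Counting edges according to the intersection of their endpoints, we get
\[
e(\cC\cup\cD)\ge\sum_X\Bigl(c(X)(L-g(X))+\frac{c(X)^2}2\Bigr)-O(\eps kL).
\]
It remains to use the inequality $c(L-g)+c^2/2\ge\lambda cL-\lambda^2gL/2$. It is linear in $g$, and it holds for $g=0$ and for $g=L$.
\end{proof}

\paragraph{Step 2: union bounds.}
Call any assignment $X\mapsto\Lambda(X)\subseteq[n]\setminus X$ \emph{$k$-admissible} if each list has at most $rK^*$ elements and at most $RK^*k/L$ lists are nonempty. The lists of Step 1 are $k$-admissible, and every admissible $\Lambda$ defines $\rho(v)$ and $h(v)$ as above. There are $n^{O_\eps(k/L)}=e^{o(k)}$ such assignments. As in container arguments, we first specify the cheap object $\Lambda$ and only then the family.

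Fix a $k$-admissible $\Lambda$. A given set $U$ is a generating set of only $O_\eps(1)$ vertices, since each of them arises from $U$ by adding at most $r$ elements, each taken from the list of an $s$-subset of the current set. If $s\le j<r$ and $\rho(v)\le j$, then $v$ has a generating set of size exactly $j$, and this set contains an $s$-set with a nonempty list. Therefore
\begin{equation}\label{eq:rho}
|\{v:\rho(v)\le j\}|=O_\eps\Bigl(\frac kL\,n^{j-s}\Bigr)=O_\eps(kn^{j-m}),\qquad s\le j<r.
\end{equation}
Suppose that $k\ge L/\ln n$. Then $n^{r-(2s+1)}=O(L)=O(k\ln n)$, which together with \eqref{eq:rho} gives $\sum_vn^{-h(v)}=O_\eps(k\ln n)$. For nonnegative numbers $x_u$ with sum at most $Qk$, where $Q\ge1$, we have
\begin{equation}\label{eq:sym}
\sum_{|I|\le k}\ \prod_{u\in I}x_u\le\sum_{j\le k}\frac{(Qk)^j}{j!}\le(eQ)^k.
\end{equation}
So, summing over all $k$-admissible $\Lambda$ and all families $\cC$ of at most $k$ vertices, we obtain
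\begin{equation}\label{eq:kraft}
\sum_\Lambda\sum_{|\cC|\le k}n^{-h(\cC)}\le\exp\bigl(O_\eps(k\ln\ln n)\bigr),\qquad k\ge L/\ln n.
\end{equation}

\begin{lemma}\label{lem:whp}
W.h.p.\ the following hold for all stars $\cS$ and all $k\ge1$. Independence and neighbors refer to $G_p$.
\begin{enumerate}
\item[(P1)] Every independent family $\cB$ has $e(\cB)\le C_0|\cB|L$. If $\cF$ is independent and $|\cS\setminus\cF|\le|\cF\setminus\cS|=k$, then $e(\cF)\le C_0kL$.
\item[(P2)] If $\Lambda$ is $\alpha$-admissible, $\cC$ is independent and $|\cC|\le\alpha$, then $\mu e(\cC)\le\bigl(h(\cC)+\alpha/\sqrt{\ln n}\bigr)L$.
\item[(P3)] If $2\le k<L/\ln n$, then any $k$ vertices outside $\cS$ have more than $k$ neighbors in $\cS$ in total.
\item[(P4)] Let $k\ge L/\ln n$ and let $\Lambda$ be $k$-admissible. Let $\cC$ be an independent family of at most $k$ vertices that are disjoint from the center of $\cS$ and have at most $k$ neighbors in $\cS$ in total. Then some $\cA\subseteq\cS$ with $|\cA|\le k$ satisfies
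\[
\mu e(\cC\cup(\cS\setminus\cA))\le\bigl(h(\cC)+k/\sqrt{\ln n}\bigr)L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A family $\cF$ is independent with probability at most $e^{-pe(\cF)}$. For given $k$ there are at most $n^{rk}$ families $\cB$ of size $k$ and at most $n^{s+1+2rk}\le n^{(3r-1)k}$ pairs $(\cS,\cF)$ as in (P1). Since $e^{-pC_0kL}=n^{-3rk}$, property (P1) follows. A pair $(\Lambda,\cC)$ violates (P2) with probability at most $n^{-h(\cC)}\exp(-\alpha\sqrt{\ln n})$, so (P2) follows from \eqref{eq:kraft}.

Now let $E$ be a set of at most $kD$ edges of $G$ between a family $\cC$ outside $\cS$ and the star $\cS$. Suppose that at least $M$ edges of $E$ remain after any at most $k$ vertices of $\cS$ are deleted. For $u\in\cS$ let $x_u$ be $p$ times the number of edges of $E$ at $u$, so that $\sum_ux_u=O(k\ln n)$. Given $\cA\subseteq\cS$ with $|\cA|\le k$, the retained edges of $E$ meet $\cS$ exactly in $\cA$ with probability at most $e^{-pM}\prod_{u\in\cA}x_u$. By \eqref{eq:sym},
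\begin{equation}\label{eq:nbr}
\mP(\cC\text{ has at most $k$ neighbors in }\cS)\le\exp\bigl(-pM+O(k\ln\ln n)\bigr).
\end{equation}

For (P3), let $E$ contain exactly $D$ edges at each of the $k$ vertices. We can take $M=k(D-k)$, and \eqref{eq:nbr} becomes $n^{-(\mu R-o(1))k}$. As $k\ge2$, there are at most $n^{s+1+rk}\le n^{(r+s)k}$ choices of the star and the vertices. Since $\mu R>r+s$, the sum over $k$ tends to $0$.

For (P4), let $E$ consist of all edges between $\cC$ and $\cS$, and take the largest possible $M$. Then $e(\cC)+M$ is the minimum of $e(\cC\cup(\cS\setminus\cA))$ over $|\cA|\le k$. The edges inside $\cC$ are independent of those in $E$. So by \eqref{eq:nbr} a given choice of $k,\cS,\Lambda,\cC$ violates (P4) with probability at most $n^{-h(\cC)}\exp\bigl(-k\sqrt{\ln n}+O(k\ln\ln n)\bigr)$. By \eqref{eq:kraft}, the sum over all choices with $k\ge L/\ln n$ tends to $0$.
\end{proof}

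\paragraph{Step 3: a large independent set is close to a star.}

\begin{lemma}\label{lem:global}
For every $\eta>0$, w.h.p.\ every independent set of $G_p$ of size $\alpha$ has at most $\eta\alpha$ vertices outside some star.
\end{lemma}

\begin{proof}
Take $\eps$ small in terms of $\eta$ and assume (P1) and (P2). Let $\cB$ be independent of size $k=\alpha$, and apply Lemma \ref{lem:reg} to it. Split $\cB^*$ into the family $\cB_0$ of members of height $0$ and the family $\cP$ of the others. By (P2) we have $e(\cB_0)=o(\alpha L)$.

For each $s$-set $X$, divide the members $v\in\cB_0$ that contain $X$ into classes according to the set $\Lambda(X)\cap v$. There are $O(K^r)$ classes for each $X$. Call such a class \emph{small} if it has fewer than $w(X)/K^{2r}$ members. Delete from $\cB_0$
\begin{itemize}
\item the members of small classes, of which there are $O(K^{-r})\sum_Xw(X)=O(\eps\alpha)$;
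\item the $o(\alpha)$ members with at least $L/(2K^{2r})$ neighbors of $G$ in $\cB_0$;
\item the members with $\rho(v)\le m-1$, of which there are $o(\alpha)$ by \eqref{eq:rho}.
\end{itemize}
Call the remaining family $\cZ$. Then $\rho(z)=m$ for all $z\in\cZ$, and $|\cZ|+|\cP|\ge(1-O(\eps))\alpha$. We claim that for all $z,z'\in\cZ$, possibly equal,
\begin{equation}\label{eq:common}
\Lambda(X)\cap z\cap z'\ne\varnothing\quad\text{for every $s$-set }X\subseteq z\cap z'.
\end{equation}
Indeed, otherwise no member of the class of $z'$ at $X$ meets $\Lambda(X)\cap z$. By (a), at most $rw(X)/K^{3r}$ of them meet $z\setminus(X\cup\Lambda(X))$. The class is not small, so $z$ has at least $w(X)(K^{-2r}-rK^{-3r})\ge L/(2K^{2r})$ neighbors in it. Then $z$ would have been deleted.

Next we show that
\begin{equation}\label{eq:own}
\text{a generating set of $z\in\cZ$ is contained in no other member of $\cZ$.}
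\end{equation}
(Counting subsets that belong to only one member is an idea from \cite{FF}.) Suppose that such a set lies in $z'\in\cZ$, $z'\ne z$, and put $W=z\cap z'$. The system $X\mapsto\Lambda(X)\cap W$ on $W$ inherits (A1) from $z$. By \eqref{eq:common} it has no closed $s$-set, so (A2) holds as well. A smallest generating set $U$ of $W$ is irredundant, and the first part of Lemma \ref{lem:noclosed} gives $|U|\le\max\{s,|W|-s-1\}\le m-1$. The closure of $U$ in $z$ contains $W$, so it is all of $z$. This contradicts $\rho(z)=m$.

Choose a generating $m$-set $T(z)$ for each $z\in\cZ$. By \eqref{eq:own} these sets are distinct, so the number $\ell(X)$ of those containing a given $s$-set $X$ is at most $L$. For $g(X)=L-\ell(X)$ we have
\[
\sum_Xg(X)=\binom nsL-b|\cZ|\le b|\cP|+O(\eps\alpha).
\]
By (b), Lemma \ref{lem:edges} applies with $\cC=\cP$, $\cD=\cZ$ and $\lambda=1$. Together with Lemma \ref{lem:gain} it gives
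\[
\frac{\mu e(\cP\cup\cZ)}L\ge\mu\Bigl(a(\cP)-\frac b2|\cP|\Bigr)-O(\eps\alpha)\ge h(\cP)+\gamma|\cP|-O(\eps\alpha).
\]
By (P2) the left side is at most $h(\cP)+o(\alpha)$. Hence $|\cP|=O(\eps\alpha)$ and $|\cZ|\ge(1-O(\eps))\alpha$.

There are only $\binom nm\sim\alpha$ sets of size $m$. So by \eqref{eq:own} all but $O(\eps\alpha)$ members of $\cZ$ have exactly one generating $m$-set. Keep only these members, and put $C(z)=z\setminus T(z)$, a set of size $s+1$. By \eqref{eq:common} they have no closed $s$-sets, so the second part of Lemma \ref{lem:noclosed} gives $\Lambda(X)\cap z\subseteq C(z)$ for all $X\subset z$.

If $C(z)\ne C(z')$, then $|z\cap z'|<s$. Indeed, otherwise we could choose an $s$-set $X$ with $C(z)\cap C(z')\subseteq X\subseteq z\cap z'$, and it would violate \eqref{eq:common}. Thus the families $\cT_C=\{T(z):C(z)=C\}$ have pairwise disjoint $s$-shadows, and we can finish with the Kruskal--Katona theorem as in \cite{FF,KS}. Put $\tau_C=m!\,|\cT_C|/n^m$. By \eqref{eq:KK} we have $\sum_C\tau_C^{s/m}\le1$, and hence
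\[
\max_C\tau_C^{1-s/m}\ge\sum_C\tau_C\ge1-O(\eps).
\]
So one star $\cS_C$ contains $(1-O(\eps))\alpha$ members of $\cB$.
\end{proof}

\paragraph{Step 4: independent sets close to a star.}

\begin{lemma}\label{lem:local}
There is $\eta>0$ such that w.h.p.\ no independent set $\cF$ of $G_p$ and star $\cS$ satisfy $|\cS\setminus\cF|\le|\cF\setminus\cS|$ and $2\le|\cF\setminus\cS|\le\eta\alpha$.
\end{lemma}

\begin{proof}
Take $\eps$ small, then take $\eta$ small in terms of $\eps$, and assume (P1), (P3) and (P4). Suppose that $\cF$ and $\cS=\cS_S$ are as in the statement. Put $\cB=\cF\setminus\cS$ and $k=|\cB|$, so that $k\le\eta n^m$. All $G_p$-neighbors of $\cB$ in $\cS$ lie in $\cS\setminus\cF$, so there are at most $k$ of them. By (P3) we have $k\ge L/\ln n$. By (P1) we have $e(\cF)\le C_0kL$, and Lemma \ref{lem:reg} applies to $\cB$. We remove three groups of members from $\cB^*$.

First, remove the members $v$ with $a(v)=0$. By Lemma \ref{lem:count} such a $v$ has a generating $m$-set, and all $s$-subsets of this $m$-set have nonempty lists. By \eqref{eq:KK} the number of such $m$-sets is
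\[
O_\eps\bigl((k/L)^{m/s}\bigr)=O_\eps\bigl(k\,(k/n^m)^{(m-s)/s}\bigr)=O_\eps(\eta^{1/s}k).
\]
Each of them generates $O_\eps(1)$ vertices, so we remove at most $\eps k$ members.

Second, remove the $O(\eps k)$ members with more than $L/\eps$ neighbors of $G$ in $\cS\cap\cF$.

Third, remove the remaining members that meet $S$. To count them, let $v$ be one of them and put $j=|v\cap S|$, so that $1\le j\le s$. For each $(s-j)$-subset $Y$ of $v\setminus S$, exactly $M_j=\binom{n-r-s-1+j}{m-s+j}=\Theta(n^jL)$ members of $\cS$ meet $v$ in $Y\cup(v\cap S)$. All of them are adjacent to $v$ in $G$, so at least half of them lie outside $\cF$. Thus $Y$ belongs to the family $\cY_j$ of those $(s-j)$-subsets of $[n]\setminus S$ that lie in at least $M_j/2$ members of $\cS\setminus\cF$. Double counting gives $|\cY_j|=O(n^{s-j}k/n^m)$. For $j=s$ this is less than $1$, so in fact $j<s$.

Now $v$ has a closed $s$-subset $X$. The set $X\setminus S$ has between $s-j$ and $s$ elements, and all its $(s-j)$-subsets are in $\cY_j$. By \eqref{eq:KK} the number of possibilities for $X$ is
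\[
O\bigl(|\cY_j|^{s/(s-j)}\bigr)=O\bigl(n^s(k/n^m)^{s/(s-j)}\bigr)=O(\eta^{1/s}k/L).
\]
By (b), such an $X$ lies in at most $2L/\eps$ members of $\cB$. So the third group has $O(\eta^{1/s}k/\eps)\le\eps k$ members.

We are left with a family $\cB'$ of $(1-O(\eps))k$ vertices, each of which is disjoint from $S$ and has $a(v)\ge1$. Let $\cC\subseteq\cB'$, and let $\cA$ be the family given by (P4) for $\cC$. For an $s$-set $X$ disjoint from $S$, let $g(X)\le L$ be the number of members of $\cA$ containing $X$. Put $g(X)=0$ for all other $X$. Then $\sum_Xg(X)\le bk$. If $X\subset v\in\cC$, then at least $\binom{n-r-s-1}{m-s}-g(X)\ge L-g(X)-\eps L$ members of $\cS\setminus\cA$ meet $v$ exactly in $X$. So Lemma \ref{lem:edges} with $\cD=\cS\setminus\cA$, combined with (P4), gives
\begin{equation}\label{eq:final}
\mu\Bigl(\lambda a(\cC)-\frac{\lambda^2bk}2\Bigr)\le h(\cC)+O(\eps k),\qquad 0<\lambda\le1.
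\end{equation}

Apply \eqref{eq:final} with $\lambda=\sqrt\eps$ to the members of $\cB'$ of height $0$. Since $a(v)\ge1$, there are $O(\sqrt\eps\,k)$ of them. So the family $\cP$ of the other members has size $(1-O(\sqrt\eps))k$. Now Lemma \ref{lem:gain} and \eqref{eq:final} with $\cC=\cP$ and $\lambda=1$ give
\[
\gamma|\cP|\le\mu\Bigl(a(\cP)-\frac b2|\cP|\Bigr)-h(\cP)=O(\sqrt\eps\,k).
\]
For small $\eps$ this is a contradiction.
\end{proof}

To finish the proof of Theorem \ref{th:struct}, take $\eta$ from Lemma \ref{lem:local}, and assume the conclusions of that lemma and of Lemma \ref{lem:global} for this $\eta$. Let $\cF$ be independent with $|\cF|\ge\alpha$. Applying Lemma \ref{lem:global} to $\alpha$ of its members, we find a star $\cS$ with $|\cS\setminus\cF|\le\eta\alpha$. Also $|\cF\setminus\cS|\ge|\cS\setminus\cF|$. If $|\cF\setminus\cS|\ge2$, keep $\cF\cap\cS$ and exactly $\max\{2,|\cS\setminus\cF|\}$ members of $\cF\setminus\cS$. The resulting family contradicts Lemma \ref{lem:local}. \qed

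\subsection{End of the proof}

Note that the conclusion of Theorem \ref{th:struct} is preserved when edges are added.

\begin{proof}[Proof of Theorem \ref{th:main}, part 2]
By monotonicity we may take $p=(1+\eps)p_c$, and then Theorem \ref{th:struct} applies. Every vertex outside a star has at least $D$ neighbors of $G$ in it. So the probability that some vertex outside some star keeps at most one of them in $G_p$ is at most
\[
n^{r+s+1}(1+pD)(1-p)^{D-1}=o(1),
\]
because $pD\ge(1+\eps-o(1))(r+s+1)\ln n$. Hence w.h.p.\ an independent set with exactly one vertex outside a star misses at least two vertices of that star, and so it has size less than $\alpha$. By Theorem \ref{th:struct}, w.h.p.\ every independent set of size at least $\alpha$ is a star.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hit}]
Give the edges of $G$ independent uniform labels from $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. As $p$ grows, the edges appear in a uniformly random order. Since $\ploc>\pglob$, we can fix $\mu$ with
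\[
\max\{2/b,(r+s)/R\}<\mu<(r+s+1)/R.
\]
Put $p^-=\mu\ln n/L$. W.h.p.\ the graph $G_{p^-}$ satisfies the conclusion of Theorem \ref{th:struct} and, by the easy part, has a star that is not maximal. On this event, for every $p\in[0,1]$, we have $\alpha(G_p)=\alpha$ if and only if all stars are maximal in $G_p$. Indeed, for $p\le p^-$ both statements fail. For $p\ge p^-$ an independent set of size greater than $\alpha$ must be a whole star together with one more vertex. This proves the hitting time statement.

Finally, let $p=(\ln N+c)/D$. A vertex outside a star that meets its center has $\Omega(nL)$ neighbors of $G$ in the star. So w.h.p.\ no such vertex can be added to its star in $G_p$. Thus $\mP(\alpha(G_p)=\alpha)=\mP(\xi=0)+o(1)$, and \eqref{eq:poisson} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

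\bibitem{FF} P. Frankl, Z. F\"uredi, Forbidding just one intersection, \emph{J. Combin. Theory Ser. A} 39 (1985), 160--176.

\bibitem{BNR} B. Bollob\'as, B. Narayanan, A. M. Raigorodskii, On the stability of the Erd\H os--Ko--Rado theorem, \emph{J. Combin. Theory Ser. A} 137 (2016), 64--78.

\bibitem{BBN} J. Balogh, B. Bollob\'as, B. Narayanan, Transference for the Erd\H os--Ko--Rado theorem, \emph{Forum Math. Sigma} 3 (2015), e23.

\bibitem{DT} S. Das, T. Tran, Removal and stability for Erd\H os--Ko--Rado, \emph{SIAM J. Discrete Math.} 30 (2016), 1102--1114.

\bibitem{DK} P. Devlin, J. Kahn, On ``stability'' in the Erd\H os--Ko--Rado theorem, \emph{SIAM J. Discrete Math.} 30 (2016), 1283--1289.

\bibitem{BKL} J. Balogh, R. A. Krueger, H. Luo, Sharp threshold for the Erd\H os--Ko--Rado theorem, \emph{Random Structures Algorithms} 62 (2023), 3--28.

\bibitem{Yang} J. Yang, Hitting times for the Erd\H os--Ko--Rado theorem, arXiv:2612.01800.

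\bibitem{PR1} V. A. Pokhachevskiy, A. M. Raigorodskii, On the stability of the independence number of the distance graph $G(n,r,<s)$ for growing $r$ and $s$, arXiv:2610.16955.

\bibitem{PR2} V. A. Pokhachevskiy, A. M. Raigorodskii, On threshold probabilities for the stability of the independence number of a random subgraph, arXiv:2611.22185.

\bibitem{Pyad19} M. M. Pyaderkin, On threshold probability for the stability of independent sets in distance graphs, \emph{Math. Notes} 106 (2019), 274--285.

\bibitem{Pyad17} M. M. Pyaderkin, On the stability of some Erd\H os--Ko--Rado type results, \emph{Discrete Math.} 340 (2017), 822--831.

\bibitem{Kosh} M. Koshelev, Stability of the independence number of $G(n,r,1)$ graphs, arXiv:2510.18850.

\bibitem{KS} A. Kupavskii, Y. Shubin, On supersaturation in the Erd\H os--S\'os problem, arXiv:2602.10292.

\bibitem{KR} M. M. Koshelev, A. M. Raigorodskii, Probability threshold for the stability of $\alpha(G(n,r,s))$, arXiv:2610.00144.

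\bibitem{Kruskal} J. B. Kruskal, The number of simplices in a complex, in: \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.

\bibitem{Katona} G. O. H. Katona, A theorem of finite sets, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 187--207.

\bibitem{Lovasz} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979, Problem 13.31.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in: \emph{Surveys in Combinatorics}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{FK} P. Frankl, G. O. H. Katona, If the intersection of any $r$ sets has a size $\ne r-1$, \emph{Studia Sci. Math. Hungar.} 14 (1979), 47--49.

\bibitem{Frieze} A. M. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.

\end{thebibliography}

\end{document}
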